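\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{On Galois representations with open image: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F80, 11R34, 11R18}
\keywords{Galois representations, open image, extensions unramified outside $p$}

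\begin{abstract}
We give a short proof of Maire's theorem on the existence, for all primes $p\geq 3$ and all $m\geq 1$, of continuous representations $G_\Q\to\GL_m(\Z_p)$ with open image and restricted ramification. The representations are lifts of $1\oplus\cdots\oplus 1\oplus\omega$, where $\omega$ is the mod $p$ cyclotomic character. They are unramified outside $\{p,\infty\}$ whatever the class of $p$ modulo $4$, so the proof also gives A.~Ray's recent strengthening of the theorem.
\end{abstract}

\maketitle

Let $p$ be an odd prime number and let $m\geq 1$. One would like to realize an open subgroup of $\GL_m(\Z_p)$ as a Galois group over $\Q$, with as few ramified primes as possible. Greenberg \cite{Greenberg} did so with ramification only at $p$ and $\infty$ when $p$ is regular and $p\geq 4[m/2]+1$. He used the fact that, for regular $p$, the maximal pro-$p$ extension of $\Q(\zeta_p)$ unramified outside $p$ has a free pro-$p$ Galois group. Cornut and J.~Ray \cite{Cornut-Ray} carried this over to other reductive groups.

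\medskip

A.~Ray \cite{Ray1} replaced freeness by the vanishing of one obstruction group. This allowed irregular primes, provided that $p$ is large in terms of $m$ and of its index of irregularity. The geometric constructions of Katz \cite{Katz} reach all even $m\geq 6$ when $p\equiv 1$ mod $3$ or mod $4$, at the price of more ramification.

\medskip

Maire \cite{Maire} then treated all pairs $(p,m)$. His main theorem provides representations with open image which are unramified outside $\{p,\infty\}$ if $p\equiv 3$ mod $4$, and outside $\{2,p,\infty\}$ if $p\equiv 1$ mod $4$. A streamlined form of his argument is given by Lim and Maire in \cite{Lim-Maire}. The prime $2$ was removed by A.~Ray, first for $p\geq 7$ under a weak form of Vandiver's conjecture \cite{Ray2}, and recently without any hypothesis \cite[Corollary 1.2]{Ray3}.

\medskip

The purpose of this note is to give a short proof of Maire's theorem, directly in this stronger form (see Theorem \ref{theo_main}).

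\begin{Theorem}\label{TheoremA}
For every prime $p\geq 3$ and every $m\geq 1$, there are continuous representations $\rho:G_\Q\to\GL_m(\Z_p)$ which are unramified outside $\{p,\infty\}$ and whose image is open.
\end{Theorem}

\begin{Remark}
The nonzero powers of the cyclotomic character settle the case $m=1$. From now on $m\geq 2$.
\end{Remark}

The proof rests on one choice: the residual representation is $\diag(1,\dots,1,\omega)$, where $\omega$ is the mod $p$ cyclotomic character. However large $m$ is, its adjoint involves only the characters $1$, $\omega$ and $\omega^{-1}$, and these three are insensitive to the irregularity of $p$. For each of them $H^2$ vanishes and $H^1$ is a line. From the three lines we write down a representation modulo $p^2$, which lifts to $\Z_p$ because there is no obstruction. Every lift has open image, because two explicit matrices generate the Lie algebra $M_m(\F_p)$.

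\medskip

Let us compare with the earlier proofs. Those of \cite{Maire} and \cite{Lim-Maire} go through the $p$-rationality of $\Q(\sqrt{-p})$, a lifting theorem for pro-$p$ groups with operators, the correspondence between uniform groups and $\Z_p$-Lie algebras, generators of $\mathfrak{sl}_m(\Q_p)$, and a twist to pass from $\mathrm{SL}_m$ to $\GL_m$. That of \cite{Ray3} uses Iwasawa modules, the weak Leopoldt theorem, and a relative lifting method for obstructed problems. None of these steps occurs here. We keep the Euler characteristic formula and class field theory, on which the earlier proofs also rest, and we add the factorization of one Jacobi sum. The remainder is matrix computation. On the other hand, \cite{Lim-Maire} and \cite{Ray3} contain further results, notably for other groups, which we do not address.

\medskip

Several ideas are borrowed. Twisting a diagonal representation by cocycles modulo $p^2$, lifting it, and following its image along the congruence filtration is the scheme of \cite{Ray1}. There, however, the off-diagonal characters of the adjoint must be pairwise distinct, which bounds $m$ in terms of $p$. The use of only two generators, one even and one odd under complex conjugation, comes from \cite{Maire}. Lemma \ref{lemm_generators} is a variant in characteristic $p$ of the block computation of \cite[\S 3]{Lim-Maire}, with a Jordan block in place of a diagonal matrix. Finally, the good behaviour of $1$, $\omega$ and $\omega^{-1}$ is familiar from the theory of the Eisenstein ideal; see for instance \cite{Calegari-Emerton}. Our contribution is the observation that these three characters suffice in every dimension.

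\medskip

Section \ref{section_arithmetic} contains the arithmetic and Section \ref{section_groups} the group theory. The representations are constructed in Section \ref{section_lifting}.

\bigskip

{\bf Notations.} The prime $p$ is always odd. All homomorphisms and cochains are continuous.

$\bullet$ $\Q_S$ is the maximal extension of $\Q$ unramified outside $S=\{p,\infty\}$. We put $\Gamma=\Gal(\Q_S/\Q)$, and $c\in\Gamma$ is a complex conjugation.

$\bullet$ $K=\Q(\zeta_p)$, $\Gamma_K=\Gal(\Q_S/K)$ and $\Delta=\Gal(K/\Q)$. The element $\sigma_a\in\Delta$ sends $\zeta_p$ to $\zeta_p^a$, and $\Cl_K$ is the class group of $K$.

$\bullet$ $\omega:\Gamma\to\Delta\to\F_p^\times$ is given by $\sigma_a\mapsto a$. We also regard it as a character with values in $\Z_p^\times$, through the Teichm\"uller lift.

$\bullet$ $\F_p(j)$ is $\F_p$ with $\Gamma$ acting by $\omega^j$, and $h^i(j)=\dim_{\F_p}H^i(\Gamma,\F_p(j))$.

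$\bullet$ The $E_{i,j}$ are the matrix units of size $m$, and $[A,B]=(\ad A)(B)=AB-BA$.

\section{On the maximal extension unramified outside $p$: three characters}\label{section_arithmetic}

\subsection{Classical facts}

We use the following three results.

\smallskip

$\bullet$ \emph{Tate's Euler characteristic formula} \cite[Theorem 8.7.4]{NSW}. For a finite $\F_p[\Gamma]$-module $M$,
\begin{equation}\label{eq_tate}
\dim H^0(\Gamma,M)-\dim H^1(\Gamma,M)+\dim H^2(\Gamma,M)=\dim M^{c=1}-\dim M.
\end{equation}

$\bullet$ \emph{Class field theory}. One has $\Gamma^{ab}\simeq\Z_p^\times$ (Kronecker--Weber). Let $U=\Z_p[\zeta_p]^\times$ be the group of local units at the unique prime of $K$ above $p$. The Artin map sends $U$ onto the inertia subgroup of $\Gamma_K^{ab}$ at this prime, whose fixed field is the Hilbert class field of $K$. This gives an exact sequence of $\Delta$-modules
\begin{equation}\label{eq_cft}
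U\longrightarrow\Gamma_K^{ab}\longrightarrow\Cl_K\longrightarrow 1.
\end{equation}

$\bullet$ \emph{The Kummer--Stickelberger relation}, a special case of \cite[Theorem 6.10]{Washington}:
\begin{equation}\label{eq_stickelberger}
\theta:=\sum_{0<a<p/2}\sigma_a^{-1}\quad\text{annihilates }\Cl_K.
\end{equation}

\begin{rema}
The classical proof of \eqref{eq_stickelberger} is short enough to recall. Every ideal class contains a prime $\mathfrak l$ lying above some $\ell\equiv 1$ mod $p$. Let $\psi$ be the $p$-th power residue symbol modulo $\mathfrak l$. The Jacobi sum $J=\sum_{x\in\F_\ell}\psi(x)\psi(1-x)$ satisfies $J\bar J=\ell$. For $0<a<p/2$ one has
$\sigma_aJ\equiv\sum_{x\in\F_\ell}(x-x^2)^{a(\ell-1)/p}\equiv 0$ mod $\mathfrak l$,
because the polynomial being summed has degree less than $\ell-1$. So $\mathfrak l^\theta$ divides $(J)$, and comparing norms gives $\mathfrak l^\theta=(J)$.
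\end{rema}

Since $|\Delta|$ is prime to $p$, restriction to $\Gamma_K$ is an injection
\begin{equation}\label{eq_restriction}
H^1(\Gamma,\F_p(j))\hookrightarrow\Hom_\Delta(\Gamma_K^{ab},\F_p(j)).
\end{equation}

\subsection{The characters $1$, $\omega$ and $\omega^{-1}$}

\begin{prop}\label{prop_cohomology}
For $j\in\{-1,0,1\}$ one has $h^1(j)=1$ and $h^2(j)=0$.
\end{prop}

\begin{proof}
For $j=0$, formula \eqref{eq_tate} reads $1-h^1(0)+h^2(0)=0$. For $j=\pm1$ it reads $-h^1(j)+h^2(j)=-1$, since $c$ acts by $-1$. In all three cases $h^1(j)=1+h^2(j)$, so it suffices to show that $h^1(j)\leq 1$.

\smallskip

$\bullet$ $j=0$. The space $H^1(\Gamma,\F_p)=\Hom(\Z_p^\times,\F_p)$ is a line.

\smallskip

$\bullet$ $j=1$. By Kummer theory, a cocycle $\Gamma\to\mu_p\simeq\F_p(1)$ has the form $g\mapsto g(\alpha)/\alpha$ with $\alpha\in\Q_S$ and $\alpha^p=b\in\Q^\times$, and its class depends only on $b$ modulo $p$-th powers. A prime $\ell\neq p$ is unramified in $\Q(\alpha)$, so $p$ divides $v_\ell(b)$. As $-1$ is a $p$-th power, the class given by $b=p$ spans $H^1(\Gamma,\F_p(1))$.

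\smallskip

$\bullet$ $j=-1$. For $p=3$ this is the previous case, so let $p\geq 5$. On $\F_p(-1)$ the element $\theta$ acts as multiplication by
$$\sum_{0<a<p/2}a=\frac{p^2-1}{8}\not\equiv 0\pmod p.$$
Hence $\Hom_\Delta(\Cl_K,\F_p(-1))=0$ by \eqref{eq_stickelberger}. Then \eqref{eq_cft} and \eqref{eq_restriction} give
$$h^1(-1)\leq\dim\Hom_\Delta(U,\F_p(-1)).$$
Put $\pi=\zeta_p-1$ and $U_i=1+\pi^i\Z_p[\zeta_p]$ for $i\geq 1$. The group $U/U_1$ has order prime to $p$, and $U_{p+1}=(U_2)^p$ (see \cite[Chapter XIV, \S 4, Proposition 9]{Serre}). So only the quotients $U_i/U_{i+1}$ with $1\leq i\leq p$ can contribute. Since $\sigma_a\pi\equiv a\pi$ mod $\pi^2$, one has $U_i/U_{i+1}\simeq\F_p(i)$. As $p\geq 5$, the only $i$ in this range with $i\equiv-1$ mod $(p-1)$ is $i=p-2$. Therefore $h^1(-1)\leq 1$.
\end{proof}

\section{Congruence subgroups and Lie algebras}\label{section_groups}

\subsection{A criterion for openness}

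For $n\geq 1$ put $C_n=1+p^nM_m(\Z_p)$. The map $1+p^nA\mapsto A \bmod p$ identifies $C_n/C_{n+1}$ with the additive group $M_m(\F_p)$. For a closed subgroup $H$ of $\GL_m(\Z_p)$, let $L_n(H)$ be the image of $H\cap C_n$ in $M_m(\F_p)$. It is an $\F_p$-subspace. The next lemma is standard; compare \cite[\S 2]{Ray1}.

\begin{lemm}\label{lemm_open}
If $L_1(H)$ generates $M_m(\F_p)$ as a Lie algebra, then $H$ is open in $\GL_m(\Z_p)$.
\end{lemm}

\begin{proof}
Write $L_n=L_n(H)$. For $u=1+p^nA$ and $v=1+p^kB$ one has
\begin{align*}
u^p&\equiv 1+p^{n+1}A \pmod{p^{n+2}},\\
uvu^{-1}v^{-1}=1+(uv-vu)u^{-1}v^{-1}&\equiv 1+p^{n+k}[A,B] \pmod{p^{n+k+1}},
\end{align*}
the first by the binomial formula and because $p$ is odd. Thus $L_n\subset L_{n+1}$ and $[L_n,L_k]\subset L_{n+k}$. The increasing union of the $L_n$ is then a Lie subalgebra containing $L_1$, so there is an $r$ such that $L_n=M_m(\F_p)$ for all $n\geq r$. In other words $C_n\subset HC_{n+1}$ for $n\geq r$. By induction $C_r\subset HC_n$ for all $n\geq r$, and since $H$ is closed, $C_r\subset H$.
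\end{proof}

\subsection{Two generators}

In $M_m(\F_p)$, put $P=E_{m,m}$ and $N=\sum_{i=1}^{m-2}E_{i,i+1}$ (so $N=0$ if $m=2$), and set
$$X=P+N,\qquad Y=E_{m-1,m},\qquad Z=E_{m,1}.$$

\begin{lemm}\label{lemm_generators}
For all $y,z\in\F_p^\times$, the matrices $X$ and $yY+zZ$ generate $M_m(\F_p)$ as a Lie algebra.
\end{lemm}

\begin{proof}
Let $L$ be the Lie algebra they generate, and let $q\geq m$ be a power of $p$. Since $PN=NP=0$ and $N^q=0$, one has $X^q=P$. Left and right multiplication by $X$ commute, so in characteristic $p$ we get $(\ad X)^q=\ad(X^q)=\ad P$. Hence $L$ is stable under $\ad P$, and therefore under $\ad N=\ad X-\ad P$.

From $[P,yY+zZ]=-yY+zZ$ and $p\neq 2$ we get $Y,Z\in L$. The relations
$$[N,E_{i+1,m}]=E_{i,m},\qquad [N,E_{m,i}]=-E_{m,i+1}\qquad(1\leq i\leq m-2)$$
then show that $L$ contains $E_{i,m}$ and $E_{m,j}$ for all $i,j<m$. Together with their brackets $[E_{i,m},E_{m,j}]=E_{i,j}-\delta_{i,j}E_{m,m}$, these span the matrices of trace zero. Finally, $X$ has trace~$1$.
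\end{proof}

\section{Lifting}\label{section_lifting}

\subsection{A representation modulo $p^2$}

Consider
$$\rho_0=\diag(1,\dots,1,\omega):\Gamma\longrightarrow\GL_m(\Z_p),$$
and let $\Ad$ be $M_m(\F_p)$ with the action $g\cdot A=\rho_0(g)A\rho_0(g)^{-1}$. For $i<m$, the group $\Gamma$ acts on $E_{i,m}$ by $\omega^{-1}$ and on $E_{m,i}$ by $\omega$. It fixes the other matrix units. So $\Ad$ is a direct sum of copies of $\F_p(-1)$, $\F_p$ and $\F_p(1)$, and Proposition \ref{prop_cohomology} gives
\begin{equation}\label{eq_unobstructed}
H^2(\Gamma,\Ad)=0.
\end{equation}

By the same proposition, for each $j\in\{-1,0,1\}$ we can choose a cocycle $f_j:\Gamma\to\F_p(j)$ whose class is nonzero. As $\Gamma$ acts on $X$, $Y$, $Z$ by $1$, $\omega^{-1}$, $\omega$ respectively, the map
$$f=f_0X+f_{-1}Y+f_1Z:\Gamma\longrightarrow\Ad$$
satisfies $f(gh)=f(g)+g\cdot f(h)$. This says exactly that
$$\rho_2:\Gamma\longrightarrow\GL_m(\Z/p^2),\qquad \rho_2(g)=\big(1+pf(g)\big)\rho_0(g),$$
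is a homomorphism.

\subsection{Main theorem}

A representation of $\Gamma$ is a representation of $G_\Q$ unramified outside $\{p,\infty\}$. So Theorem \ref{TheoremA} follows from the next statement.

\begin{theo}\label{theo_main}
The representation $\rho_2$ lifts to a continuous representation $\rho:\Gamma\to\GL_m(\Z_p)$, and every such lift has open image.
\end{theo}

\begin{proof}
$\bullet$ \emph{Existence.} This is the usual obstruction argument \cite[\S 1.6]{Mazur}. Let $n\geq 2$, and let $\rho_n:\Gamma\to\GL_m(\Z/p^n)$ be a homomorphism lifting $\rho_2$. Lift it to a continuous map $s:\Gamma\to\GL_m(\Z/p^{n+1})$, and write
$$s(g)s(h)=\big(1+p^ne(g,h)\big)s(gh).$$
By associativity, $e$ is a $2$-cocycle with values in $\Ad$. By \eqref{eq_unobstructed}, there is a cochain $t$ with $e(g,h)=t(g)+g\cdot t(h)-t(gh)$. Then $\rho_{n+1}=(1-p^nt)s$ is a homomorphism lifting $\rho_n$. Take $\rho=\varprojlim\rho_n$.

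\smallskip

$\bullet$ \emph{Openness.} Let $\rho$ be any lift of $\rho_2$. Its image $H$ is compact, hence closed. For $g\in\Gamma_K$ one has $\rho(g)\equiv 1+pf(g)$ mod $p^2$, so $f(g)\in L_1(H)$. The space $L_1(H)$ is stable under conjugation by $\rho(c)\equiv\diag(1,\dots,1,-1)$ mod $p$, which fixes $X$ and changes the signs of $Y$ and $Z$. Since $p\neq 2$, it follows that
$$f_0(g)X\in L_1(H)\quad\text{and}\quad f_{-1}(g)Y+f_1(g)Z\in L_1(H)\qquad\text{for all }g\in\Gamma_K.$$
By \eqref{eq_restriction}, each $f_j$ restricts to a nonzero homomorphism $\Gamma_K\to\F_p$. In particular $X\in L_1(H)$. A group is never the union of two proper subgroups, so some $g\in\Gamma_K$ has both $f_{-1}(g)\neq 0$ and $f_1(g)\neq 0$. By Lemma \ref{lemm_generators}, $L_1(H)$ generates the Lie algebra $M_m(\F_p)$. By Lemma \ref{lemm_open}, $H$ is open.
\end{proof}

\begin{rema}
Let $\chi:\Gamma\to\Z_p^\times$ be the cyclotomic character. The twists $\rho\otimes\chi^{kp(p-1)}$, $k\in\Z$, all lift $\rho_2$, and their determinants are pairwise distinct. So there are infinitely many non-isomorphic representations as in Theorem \ref{TheoremA}.
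\end{rema}

\end{document}
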